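# $q$-identities and affinized projective varieties: monomial ideals of higher degree and the affinized Taylor resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a monomial basis and a positive formula for the Hilbert series of the affinized coordinate ring, or arc algebra, for a class of squarefree monomial ideals of arbitrary degree. The class contains the quadratic ideals treated by Bouwknegt, and every ideal whose non-quadratic generators form a simplicial forest. We show that a basis independent of the ground field need not exist, even for cubic ideals. We also prove Bouwknegt's conjecture that his alternating $q$-identities come from free resolutions, and we determine all Betti numbers in the case of forests.

## 1. Introduction

Two computations of the same Hilbert series give a $q$-identity. Bouwknegt [Bo] applied this principle to the affinization $\widehat V$ of the variety defined by monomials $x_ix_j$, $(i,j)\in\mathcal P$. His main theorem is a monomial basis of the coordinate ring $\mathbf S(\widehat V)$, which gives
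$$
h_{\widehat V}(M;q)=\frac{q^{\sum_{(i,j)\in\mathcal P}M_iM_j}}{(q)_{M_1}\cdots(q)_{M_n}} . \tag{1.1}
$$
He then rewrote (1.1) as an alternating sum by repeated use of
$$
\frac{q^{M_1M_2}}{(q)_{M_1}(q)_{M_2}}=\sum_{r\ge0}(-1)^r\frac{q^{\binom r2}}{(q)_r(q)_{M_1-r}(q)_{M_2-r}} , \tag{1.2}
$$
and conjectured that the result is the Euler characteristic of an affinized version of Taylor's resolution.

The ring $\mathbf S(\widehat V)$ is now usually called an arc algebra (see, e.g., [BMS]). The quadratic case has been recovered through lattice vertex algebras [MP, Li], and the series (1.1) are studied in [BJM]. In higher degree the closest results concern one monomial at a time: $x^p$ [Le, BMS, AP], $x_1\cdots x_n$ [HMOO] and $x^py$ [Ne]. For $x^2$ the minimal resolution was studied in [BGK].

Here we treat many overlapping monomials of arbitrary degree. A first example is $I=\langle x_1x_2x_3,x_2x_3x_4,\dots,x_{n-2}x_{n-1}x_n\rangle$, for which we find
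$$
h_{\widehat V}(M;q)=\sum_{a_2,\dots,a_{n-1}\ge0}
\frac{q^{M_1a_2+\sum_{i=2}^{n-1}\left(a_ia_{i+1}+(M_i-a_i)(M_{i+1}-a_i)\right)}}
{\prod_{i=2}^{n-1}(q)_{a_i}\prod_{i=1}^{n}(q)_{M_i-a_{i-1}-a_i}}, \tag{1.3}
$$
with $a_0=a_1=a_n=0$. Our results are as follows.

- We give a basis and the Hilbert series for ideals built from a *nested set of trees* together with arbitrary quadratic monomials (Theorems 3.1 and 3.4). This covers every squarefree ideal whose non-quadratic generators form a simplicial forest. Such forests are exactly the families of squarefree monomials whose affinized ideals generate a distributive lattice (Theorem 3.5).
- One would like such a field-independent basis for every squarefree monomial ideal. It does not exist. The Hilbert series depends on the characteristic for an ideal with seven cubic generators, and every prime is exceptional for some ideal (Theorems 5.1 and 5.2).
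- Bouwknegt's conjecture holds for every $\mathcal P$ and every way of running his algorithm (Theorem 4.1). If $\mathcal P$ is a forest, a suitable run gives the minimal resolution (Theorem 4.3).

Section 2 recalls the dual description of $\mathbf S(\widehat V)$. The basis is constructed in section 3 and the resolutions in section 4. Section 5 contains examples, including the counterexamples, and section 6 lists what remains open.

## 2. Affinized varieties and symmetric polynomials

### 2.1. Notation

Let $\Bbbk$ be a field. Extending scalars changes neither Hilbert series nor standard monomials, so we take $\Bbbk$ infinite. Let $I\subset\Bbbk[x_1,\dots,x_n]$ be generated by squarefree monomials $x^F=\prod_{i\in F}x_i$. Put
$$
\widehat{\mathbf S}=\Bbbk\big[x_i[m]\big]_{1\le i\le n,\ m\ge0},\qquad x_i(t)=\sum_{m\ge0}x_i[m]t^m .
$$
The ideal $\widehat I$ is generated by the coefficients of the series $\prod_{i\in F}x_i(t)$, and $\mathbf S(\widehat V)=\widehat{\mathbf S}/\widehat I$. A monomial of multi-degree $M=(M_1,\dots,M_n)$ is written
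$$
\mu=\prod_{i=1}^n x_i[n^{(i)}_{M_i}]\cdots x_i[n^{(i)}_1],\qquad n^{(i)}_{M_i}\ge\dots\ge n^{(i)}_1\ge0 . \tag{2.1}
$$
Its energy is $\sum n^{(i)}_r$. The series $h_{\widehat V}(M;q)$ counts $\mathbf S(\widehat V)_M$ by energy.

We write $(y;q)_m=\prod_{k=0}^{m-1}(1-yq^k)$ and $(q)_m=(q;q)_m$, with $1/(q)_m=0$ for $m<0$. The Gaussian polynomial $\begin{bmatrix}a\\ b\end{bmatrix}$ is zero unless $0\le b\le a$.

### 2.2. The dual space

We use the functional model of Feigin and Stoyanovsky [FS]. Take alphabets $z_i=(z_{i,1},\dots,z_{i,M_i})$, and let $\Lambda_M$ be the ring of polynomials symmetric in each alphabet. The map
$$
\xi\mapsto\xi\Big(\prod_{i,r}x_i(z_{i,r})\Big)
$$
identifies the graded dual of $\widehat{\mathbf S}_M$ with $\Lambda_M$. The value of $f\in\Lambda_M$ on $\mu$ is the coefficient in $f$ of $z^\mu=\prod z_{i,r}^{n^{(i)}_r}$.

Given a point $\zeta=(\zeta_{i,r})$, call $c\in\Bbbk$ an *$I$-value* of $\zeta$ if there is a generator $x^F$ of $I$ such that $c$ occurs in $\zeta_i$ for every $i\in F$. Let $X_M$ be the set of points having an $I$-value. It is a union of linear spaces, each obtained by equating one letter from each alphabet $z_i$, $i\in F$. By the definition of $\widehat I$, the dual of $\mathbf S(\widehat V)_M$ is
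$$
J_M=\{f\in\Lambda_M:\ f|_{X_M}=0\}. \tag{2.2}
$$

Order the monomials in $z$ lexicographically, with
$$
z_{1,M_1}>\dots>z_{1,1}>z_{2,M_2}>\dots>z_{n,1}.
$$
The leading monomial of a symmetric polynomial has the form $z^\mu$. Call $\mu$ *standard* if $z^\mu$ is the leading monomial of an element of $J_M$. The pairing is triangular, so **the standard monomials form a basis of $\mathbf S(\widehat V)$**. They are the monomials outside the initial ideal $\operatorname{in}(\widehat I)$ for the reverse lexicographic order given in each multi-degree by $\mu\succ\mu'\iff z^\mu<z^{\mu'}$.

## 3. Squarefree monomial ideals

### 3.1. A basis of $\mathbf S(\widehat V)$

By a *tree* we mean a rooted tree whose vertices are distinct elements of $\{1,\dots,n\}$, increasing away from the root. Its ideal $I_T$ is generated by the $x^F$, where $F$ runs over the paths from the root to a leaf.

A *branch* consists of a vertex and all its descendants. Thus $T$ itself is a branch, and so is each leaf. If a branch $B$ has root $i$ and is not a leaf, then $I_B=x_iI'_B$, where $I'_B$ is the sum of the ideals of the *children* of $B$, the branches rooted at the children of $i$.

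A set $\mathcal T$ of trees is *nested* if any two of their branches with the same root have ideals comparable under inclusion.

For a monomial (2.1) and a branch $B$ with root $i$, define recursively
$$
\kappa_B=\sum_{B'\text{ child of }B}\nu_{B'},\qquad
\nu_B=\#\{r:\ n^{(i)}_r+r\le\kappa_B\}. \tag{3.1}
$$
For a leaf we set $\kappa_B=\infty$, so that $\nu_B=M_i$. Since $n^{(i)}_r+r$ increases with $r$, the indices counted are $r=1,\dots,\nu_B$.

**Theorem 3.1.** *Let $\mathcal T$ be a nested set of trees. Let $\mathcal P$ be a set of pairs $(i,j)$, $i<j$, none of which is contained in a root-to-leaf path of a tree in $\mathcal T$. Put*
$$
I=\langle x_ix_j\rangle_{(i,j)\in\mathcal P}+\sum_{T\in\mathcal T}I_T,\qquad s_i=\sum_{j:\,(i,j)\in\mathcal P}M_j .
$$
*Over any field, a monomial $\mu$ is standard if and only if*
$$
n^{(i)}_r\ge s_i\ \text{ for all } i,r,\qquad \nu_T(\bar\mu)=0\ \text{ for all }T\in\mathcal T, \tag{3.2}
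$$
*where $\bar\mu$ is obtained from $\mu$ by lowering each $n^{(i)}_r$ by $s_i$. These monomials therefore form a basis of $\mathbf S(\widehat V)$.*

The case $\mathcal T=\emptyset$ is the theorem of [Bo, section 4.1].

The proof rests on two lemmas. The first adapts the "lex game" of [FRR]. The second uses products of differences, as in the work on diagonal arrangements in [LL, BPS].

**Lemma 3.2.** *Let $f\in\Lambda_M$ have leading monomial $z^\mu$, and let $B_1,\dots,B_s$ be trees with disjoint vertex sets. There is a point $\zeta$, with distinct coordinates within each alphabet, such that $f(\zeta)\ne0$ and $\zeta$ has at least $\sum_l\nu_{B_l}(\mu)$ distinct $(\sum_l I_{B_l})$-values.*

*Proof.* List the letters as $y_1>\dots>y_m$ and write $z^\mu=\prod y_k^{a_k}$. Let $f_k$ be the coefficient of $y_1^{a_1}\cdots y_k^{a_k}$ in $f$. Then $f_0=f$, and $f_m$ is a nonzero constant. Moreover $f_{k-1}$ has degree $a_k$ in $y_k$, with leading coefficient $f_k$.

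We may therefore assign values to $y_m,\dots,y_1$ in turn, keeping the successive $f_k$ nonzero. When we reach $z_{i,r}$, at most $n^{(i)}_r$ values are forbidden. Call a value *fresh* if it is neither forbidden nor already used.

For each branch $B$ of the $B_l$ we construct a set $Y_B$ of $\nu_B$ distinct $I_B$-values, all of which were first used at leaves of $B$.

If $B$ is a leaf $i$, give fresh values to all letters of $z_i$, and let $Y_B$ be the set of these values.

Otherwise, let $i$ be the root of $B$. The sets attached to the children of $B$ have already been constructed. They are disjoint, so their union $Y$ has $\kappa_B$ elements. For $r\le\nu_B$ we have $n^{(i)}_r+(r-1)<|Y|$. Hence $\zeta_{i,r}$ can be chosen in $Y$, not forbidden, and different from $\zeta_{i,1},\dots,\zeta_{i,r-1}$. Put $Y_B=\{\zeta_{i,1},\dots,\zeta_{i,\nu_B}\}$.

All other letters receive fresh values. The sets $Y_{B_l}$ are disjoint, which proves the lemma. $\square$

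Now fix a nested set $\mathcal T$ and any monomial $\mu$. For a non-leaf branch $B$, put
$$
U_B(t)=\prod_{B'\text{ child of }B}\ \prod_{r=1}^{\nu_{B'}}\big(t-z_{\operatorname{root}(B'),r}\big).
$$
This is monic of degree $\kappa_B$.

Given $(i,r)$, consider the branches $B$ with root $i$ and $\nu_B<r$. They are not leaves, and they satisfy $\kappa_B\le n^{(i)}_r+r-1$. If there are any, take the one with the largest ideal and set
$$
p_{i,r}(t)=t^{\,n^{(i)}_r+r-1-\kappa_B}\,U_B(t).
$$
If there are none, set $p_{i,r}(t)=t^{\,n^{(i)}_r+r-1}$. Define
$$
g_\mu=\prod_{i,r}p_{i,r}(z_{i,r}),\qquad
f_\mu=\frac1\Delta\sum_{\sigma\in S_{M_1}\times\dots\times S_{M_n}}\operatorname{sgn}(\sigma)\,\sigma g_\mu , \tag{3.3}
$$
where $\Delta=\prod_i\prod_{r<r'}(z_{i,r'}-z_{i,r})$.

**Lemma 3.3.** *The polynomial $f_\mu$ lies in $\Lambda_M$ and has leading term $z^\mu$. If $g_\mu(\zeta)\ne0$ and $B$ is a branch with root $i$, then:*

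*(a) every $I_B$-value of $\zeta$ is one of $\zeta_{i,1},\dots,\zeta_{i,\nu_B}$;*

*(b) if $B$ is not a leaf, every $I'_B$-value of $\zeta$ is a root of $U_B$ at $\zeta$.*

*Proof.* The alternating sum is divisible by $\Delta$ over $\mathbb Z$, and the quotient is symmetric. The coefficients of $p_{i,r}$ involve only alphabets $z_j$ with $j>i$. So $\sigma g_\mu$ has leading term $\prod z_{i,\sigma(r)}^{n^{(i)}_r+r-1}$. The exponents increase strictly with $r$, so $\sigma=1$ gives the unique largest term. Division by $\Delta$ leaves $z^\mu$.

We prove (a) and (b) by descending induction on $i$. Statement (b) follows from (a) for the children of $B$.

For (a), let $c$ be an $I_B$-value and let $r>\nu_B$. The branch $\widetilde B$ used to define $p_{i,r}$ satisfies $I_B\subset I_{\widetilde B}\subset I'_{\widetilde B}$. By (b) for $\widetilde B$ we have $p_{i,r}(c)=0$. Since $g_\mu(\zeta)\neq0$, it follows that $\zeta_{i,r}\ne c$. But $c$ occurs in $\zeta_i$, so $c=\zeta_{i,r}$ for some $r\le\nu_B$. $\square$

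*Proof of Theorem 3.1.* Suppose first that $\mathcal P=\emptyset$. If $f\in J_M$ has leading monomial $z^\mu$ and $\nu_T(\mu)>0$, then Lemma 3.2 gives a point of $X_M$ at which $f\neq0$. This is impossible, so standard monomials satisfy (3.2).

Conversely, suppose all $\nu_T(\mu)$ vanish. By Lemma 3.3(a), $g_\mu$ vanishes on $X_M$. So does each $\sigma g_\mu$, since $X_M$ is stable under $\sigma$. The generators of $I$ are squarefree, so $\Delta$ does not vanish identically on any of the linear spaces making up $X_M$. Hence $f_\mu\in J_M$, and $\mu$ is standard.

For general $\mathcal P$, put
$$
\Theta=\prod_{(i,j)\in\mathcal P}R(z_i,z_j),\qquad R(z_i,z_j)=\prod_{r,r'}(z_{i,r}-z_{j,r'}).
$$
The vanishing conditions coming from $\mathcal P$ say that $f$ is divisible by $\Theta$. By hypothesis, $\Theta$ does not vanish identically on any of the linear spaces coming from $\mathcal T$. Thus $J_M$ is $\Theta$ times the corresponding space for $\mathcal T$ alone. The leading monomial of $\Theta$ is $\prod z_{i,r}^{s_i}$, which gives (3.2). $\square$

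### 3.2. The Hilbert series

For a vertex $i$, list the distinct non-leaf branches with root $i$ as $B_1,\dots,B_s$, with $I_{B_1}\subset\dots\subset I_{B_s}$. Given integers $\nu_B$, define $\kappa_B$ by the first equation of (3.1). Abbreviate $\nu_l=\nu_{B_l}$ and $\kappa_l=\kappa_{B_l}$, with $\nu_0=\kappa_0=0$. Put
$$
\phi_i=\frac{q^{(\kappa_s-\nu_s)(M_i-\nu_s)}}{(q)_{M_i-\nu_s}}
\prod_{l=1}^{s}q^{(\kappa_{l-1}-\nu_{l-1})(\nu_l-\nu_{l-1})}
\begin{bmatrix}\kappa_l-\kappa_{l-1}\\ \nu_l-\nu_{l-1}\end{bmatrix}. \tag{3.4}
$$

**Theorem 3.4.** *For $I$ as in Theorem 3.1,*
$$
h_{\widehat V}(M;q)=q^{\sum_{(i,j)\in\mathcal P}M_iM_j}\sum_{(\nu_B)}\ \prod_{i=1}^n\phi_i . \tag{3.5}
$$
*The sum is over integers $\nu_B\ge0$, one for each distinct branch, with $\nu_B=M_i$ if $B$ is the leaf $i$ and $\nu_T=0$ for $T\in\mathcal T$.*

*Proof.* The shift from $\bar\mu$ to $\mu$ gives the prefactor, so assume $\mathcal P=\emptyset$.

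We first show that $\kappa_l\le\kappa_{l+1}$ for every monomial $\mu$. Apply Lemma 3.2 to $f_\mu$ and the children of $B_l$. We get a point $\zeta$ with $\Delta f_\mu(\zeta)\ne0$ and at least $\kappa_l$ distinct $I'_{B_l}$-values. After permuting letters, we may assume $g_\mu(\zeta)\ne0$. Since $I'_{B_l}\subset I'_{B_{l+1}}$, Lemma 3.3(b) shows that these values are roots of $U_{B_{l+1}}$. That polynomial has degree $\kappa_{l+1}$, which proves the inequality.

Now prescribe all the $\nu_B$. By (3.1), this imposes a separate condition on each set $\{n^{(i)}_r+r\}_r$. The set must have $\nu_l-\nu_{l-1}$ elements in $(\kappa_{l-1},\kappa_l]$ for each $l$, and $M_i-\nu_s$ elements above $\kappa_s$.

For the elements of the $l$-th interval, the numbers $n^{(i)}_r-(\kappa_{l-1}-\nu_{l-1})$ form an arbitrary partition in the box counted by the $l$-th Gaussian polynomial in (3.4). For the elements above $\kappa_s$, the numbers $n^{(i)}_r-(\kappa_s-\nu_s)$ form an arbitrary partition with at most $M_i-\nu_s$ parts. The generating function is therefore $\phi_i$. $\square$

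### 3.3. Simplicial forests

Let $\mathcal F$ be a family of nonempty subsets of $\{1,\dots,n\}$. A *special cycle* consists of distinct vertices $v_1,\dots,v_r$, $r\ge3$, and members $F_1,\dots,F_r$ of $\mathcal F$ with
$$
F_k\cap\{v_1,\dots,v_r\}=\{v_k,v_{k+1}\}\qquad(k\bmod r).
$$
A simplicial complex is a forest in the sense of Faridi [Fa] exactly when its facets contain no special cycle [HHTZ].

We use the theorem of Brouwer and Kolen [BK]: if $\mathcal F$ has no special cycle, then there is a vertex such that the members containing it form a chain under inclusion. Write $[F]$ for the affinization of $\langle x^F\rangle$.

**Theorem 3.5.** *The following are equivalent.*

1. *$\mathcal F$ has no special cycle.*
2. *After renumbering the variables, the members of $\mathcal F$, viewed as increasing paths, form a nested set of trees.*
3. *After renumbering, $\operatorname{in}\big(\sum_{F\in\mathcal G}[F]\big)=\sum_{F\in\mathcal G}\operatorname{in}[F]$ for all $\mathcal G\subset\mathcal F$.*
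4. *The ideals $[F]$, $F\in\mathcal F$, generate a distributive lattice.*

*Proof.* $(1)\Rightarrow(2)$. Give the number 1 to a vertex provided by [BK]. Delete it from all members and repeat. For each $i$, the sets $F\cap\{i,\dots,n\}$ with $i\in F$ then form a chain. These sets are the branches with root $i$.

$(2)\Rightarrow(3)$. By Theorem 3.1, a monomial is standard for $\mathcal G$ exactly when it is standard for each $F\in\mathcal G$.

$(3)\Rightarrow(4)$. For each $\mu$, let $\mathcal G_\mu$ be the set of those $F$ for which $\mu$ is standard. By (3), some element of $\Lambda_M$ with leading monomial $z^\mu$ annihilates $[F]$ for all $F\in\mathcal G_\mu$. These elements form a basis of $\Lambda_M$ that contains a basis of each annihilator. So the annihilators generate a distributive lattice, and hence so do the $[F]$.

$(4)\Rightarrow(1)$. Suppose there is a special cycle. Invert $x_w[0]$ for all $w\notin\{v_1,\dots,v_r\}$. The series $x_w(t)$ become units, so $[F_k]$ and $[\{v_k,v_{k+1}\}]$ generate the same ideal.

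Localization preserves sums and finite intersections. The localized ring is also free over the polynomial ring in the $x_{v_k}[m]$. Hence the ideals $[\{v_k,v_{k+1}\}]$ of that polynomial ring generate a distributive lattice.

Their annihilators in multi-degree $(1,\dots,1)$ and energy 1 are the lines spanned by $z_{v_k}-z_{v_{k+1}}$. These lines are distinct, and the last lies in the sum of the others. This contradicts distributivity. $\square$

**Corollary 3.6.** *After renumbering the variables, Theorems 3.1 and 3.4 apply to every squarefree monomial ideal whose non-quadratic minimal generators form a simplicial forest. The quadratic generators are unrestricted.*

*Proof.* Let $\mathcal P$ consist of the quadratic generators, and let $\mathcal T$ consist of the others, viewed as paths. By minimality, no pair in $\mathcal P$ lies in one of these paths. $\square$

## 4. Resolutions for quadratic monomial ideals

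In this section $\Bbbk=\mathbb C$ and $I=\langle x_ix_j\rangle_{(i,j)\in\mathcal P}$.

### 4.1. The algorithm

We begin by stating the algorithm of [Bo, section 4.2] precisely. A *state* has the following data.

- A finite set of nodes $\{1,\dots,n\}\sqcup\mathcal N$.
- A degree $\alpha_a\in\mathbb Z_{\ge0}^n$ and a level $\ell_a$ for each node. For $i\le n$, $\alpha_i$ is the $i$-th unit vector and $\ell_i=0$.
- A polynomial in variables $m=(m_a)$ of the form
$$
Q(m)=\sum_{\{a,b\}}C_{ab}\,m_am_b+Q'(m'),\qquad C_{ab}\in\mathbb Z_{\ge0}.
$$
Here $m'=(m_a)_{a\in\mathcal N}$, and the sum is over pairs of distinct nodes not both in $\mathcal N$.

Put $\alpha(m)=\sum m_a\alpha_a$ and $\ell(m)=\sum m_a\ell_a$, and likewise for $m'$. The initial state has $\mathcal N=\emptyset$ and $Q=\sum_{\mathcal P}m_im_j$.

A *move* applies (1.2) to a pair $\{a,b\}$ with $C_{ab}\ge1$. It adds a node $c$ with $\alpha_c=\alpha_a+\alpha_b$ and $\ell_c=\ell_a+\ell_b+1$. Let $m(r)$ have entries $m_a-r$, $m_b-r$, $r$ at $a,b,c$, and agree with $m$ elsewhere. The new polynomial is defined by
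$$
\widetilde Q(m(r))=Q(m)-m_am_b+\tbinom r2 . \tag{4.1}
$$
The result is again a state, and $\ell(m(r))=\ell(m)+r$. We call the vectors obtained from $m$ by successive choices of $r$ its *descendants*.

A *run* is a sequence of moves ending in a state in which all $C_{ab}$ vanish. In terms of that final state, it proves the identity
$$
\frac{q^{\sum_{\mathcal P}M_iM_j}}{\prod_i(q)_{M_i}}
=\sum_{m'}(-1)^{\ell(m')}\frac{q^{Q'(m')}}{\prod_{a\in\mathcal N}(q)_{m_a}\prod_i(q)_{M_i-\alpha(m')_i}} . \tag{4.2}
$$
This is formula (4.7) of [Bo]. Let $T_{m'}$ be $\Lambda_{m'}$, placed in multi-degree $\alpha(m')$ with its energy raised by $Q'(m')$.

**Theorem 4.1.** *For every run, $\mathbf S(\widehat V)$ has a graded free resolution over $\widehat{\mathbf S}$ with terms*
$$
F^{(p)}=\bigoplus_{\ell(m')=p}\widehat{\mathbf S}\otimes T_{m'}^* . \tag{4.3}
$$
*The Euler–Poincaré principle applied to this resolution gives (4.2), term by term.*

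### 4.2. Construction of the resolution

In any state, take alphabets $z_a$ of sizes $m_a$ and put
$$
\Theta_m=\prod_{\{a,b\}}R(z_a,z_b)^{C_{ab}},\qquad W_m=\Theta_m\Lambda_m .
$$
Place $W_m$ in multi-degree $\alpha(m)$, with its energy raised by $Q'(m')$.

For fixed $m'$, the sum of the $W_m$ over $m_1,\dots,m_n$ is stable under the commuting operators $x_i[k]^*$, which extract the coefficient of $z_{i,1}^k$. Its graded dual is therefore an $\widehat{\mathbf S}$-module $E(m')$. In the initial state this module is $\mathbf S(\widehat V)$, by (2.2). In a final state it is the free module $\widehat{\mathbf S}\otimes T^*_{m'}$.

The ring $\Lambda_{\alpha(m)}$ also acts on $W_m$: its $i$-th alphabet is replaced by the union of $\alpha_{a,i}$ copies of each $z_a$.

A move is the "unlinking" of [EKL]. The next lemma is a version of the unlinking theorem of Dotsenko, Feigin, Kucharski and Reineke [DFKR, section 4]. We give a direct proof, since we need both actions.

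**Lemma 4.2.** *For each move there are exact sequences*
$$
0\to W_m\to\widetilde W_{m(0)}\to\widetilde W_{m(1)}\to\cdots \tag{4.4}
$$
*whose maps preserve the energy, are $\Lambda_{\alpha(m)}$-linear, and commute with the $x_i[k]^*$.*

*Proof.* The first $k$ coefficients of $x_a(t)x_b(t)$ vanish exactly where the orders of the two series add up to at least $k$. This locus has codimension $k$, so the coefficients form a regular sequence. The dual of their Koszul complex is an exact sequence
$$
0\to R(z_a,z_b)\Lambda_m\to D^0\to D^1\to\cdots,\qquad D^r=\Delta(z_c)\,\Lambda_{m(r)} , \tag{4.5}
$$
where $\Delta(z_c)$ is the Vandermonde determinant. The differential sets the last letters of $z_a$ and $z_b$ equal to a new letter of $z_c$, and antisymmetrizes in $z_c$. It is linear over $\Lambda_m$, acting through the substitution
$$
z_a\mapsto z_a\cup z_c,\qquad z_b\mapsto z_b\cup z_c .
$$
In particular it is linear over $\Lambda_{\alpha(m)}$.

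Write $\Psi=\Theta_m/R(z_a,z_b)$ as a product of differences, and make this substitution in each factor. Let $\Psi_r$ be the product of those factors that still contain a letter of $z_1,\dots,z_n$. By (4.1), $\Psi_r=\pm\widetilde\Theta_{m(r)}$.

Identify $D^r$ with $\widetilde W_{m(r)}$ by $\Delta(z_c)g\mapsto\Psi_rg$. Identify the first term of (4.5) with $W_m$ by multiplication by $\Psi$. Each identification raises the energy by $Q(m)-m_am_b$. Thus (4.5) becomes (4.4).

It remains to treat $x_i[k]^*$. Let $\theta$ be the product of the factors of $\Psi$ containing $z_{i,1}$. It is symmetric in the remaining letters of each alphabet. When $z_{i,1}$ is left untouched by the substitution, all these factors are kept in $\Psi_r$. So on $D^r$ the operator $x_i[k]^*$ multiplies by $\theta$ and then extracts the coefficient of $z_{i,1}^k$. The differential acts on the remaining letters and is linear over their symmetric functions. It therefore commutes with both operations. $\square$

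*Proof of Theorem 4.1.* Dualizing (4.4) gives exact sequences of $\widehat{\mathbf S}$-modules
$$
\cdots\to\widetilde E(m'(1))\to\widetilde E(m'(0))\to E(m')\to0 . \tag{4.6}
$$
Suppose the $r$-th term has a graded free resolution $F_{r,\bullet}$. Iterated mapping cones then give a graded free resolution of $E(m')$ with $p$-th term $\bigoplus_{r+s=p}F_{r,s}$.

Start from the final state, where all the modules are free, and work backwards. We find that $E(m')$ has a free resolution whose $p$-th term is the sum of the $\widehat{\mathbf S}\otimes T^*_{m''}$ over the final descendants $m''$ of $m'$ with $\ell(m'')=\ell(m')+p$. For the initial state this is (4.3). $\square$

### 4.3. The Poincaré series and forests

Regard $\mathcal P$ as a graph and order its edges. The run described in [Bo] first makes one move for each edge $e=\{i,j\}$, in order. Call the new node $e$. Put
$$
p_{i,e}=\sum_{f<e,\ i\in f}m_f,\qquad D_i=\sum_{f\ni i}m_f,\qquad L_j=\sum_{e=\{i,j\}\in\mathcal P}p_{i,e}.
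$$
The move at $e$ replaces $M_iM_j$ by $M_iM_j-(M_i-p_{i,e})(M_j-p_{j,e})+\binom{m_e}2$. After these moves $M_j=m_j+D_j$, so that $Q=\sum_jL_jm_j+Q_0$ with
$$
Q_0=\sum_e\tbinom{m_e}2+\sum_jL_jD_j-\sum_{e=\{i,j\}}p_{i,e}\,p_{j,e}. \tag{4.7}
$$

Each later edge meeting $e$ contributes one unit to $C_{je}$, where $j$ is its endpoint outside $e$. Any further move, at $\{j,a\}$ say, removes one unit from $a$ and creates a node of degree $\alpha_a+\alpha_j$ carrying the same remaining units.

The process therefore ends, in whatever order these further moves are made. We call the result a *standard run*. Its final nodes are the sets consisting of an edge $e$ and any collection of later edges meeting $e$. The level of a node is its number of edges, as in Taylor's resolution.

Let $P(u,y;q)$ count the free generators in (4.3) by homological degree, multi-degree and energy. For a standard run,
$$
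P(u,y;q)=\sum_{(m_e)}\frac{u^{\sum m_e}\,y^{D}\,q^{Q_0}}{\prod_e(q)_{m_e}}\prod_{j=1}^n(-uy_j;q)_{L_j}. \tag{4.8}
$$
To see this, fix the $m_e$ and use Euler's formula $\sum_k y^kq^{Lk}/(q)_k=(y;q)_L/(y;q)_\infty$. It shows that the final descendants of $(m_e)$ contribute the corresponding summand of (4.8) at $u=-1$. Each node in $\mathcal N$ has $\ell_a=|\alpha_a|-1$, where $|\cdot|$ is the sum of the entries, and the later moves preserve $|m'|$. So these descendants satisfy $\ell=|\alpha|-\sum m_e$, which determines the power of $u$.

**Theorem 4.3.** *Let $\mathcal P$ be a forest. Order its edges so that each has an endpoint lying on no later edge. Then the resolution of a standard run is minimal, and (4.8) gives all multigraded Betti numbers of $\mathbf S(\widehat V)$.*

*Proof.* Fix a multi-degree $M$. We first show that final vectors $m',m''$ of degree $M$ satisfy
$$
\operatorname{Hom}_{\Lambda_M}(T_{m'},T_{m''})=0\quad\text{if }\ell(m')\ne\ell(m''). \tag{4.9}
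$$

The ring $T_{m'}$ is a domain, finite over $\Lambda_M$. Its support $Z_{m'}$ consists of the vector-valued divisors $\sum_{a,r}\alpha_a\,[\zeta_{a,r}]$ on the line. A nonzero homomorphism in (4.9) forces $Z_{m''}\subset Z_{m'}$.

Consider a point of $Z_{m''}$ with all $\zeta_{a,r}$ distinct. Since it lies in $Z_{m'}$, the degrees occurring in $m'$ can be grouped into sums that give the degrees occurring in $m''$.

With our order of the edges, the degree of each node in $\mathcal N$ is the indicator vector of the vertex set of a star. In a forest such a vertex set contains no two disjoint edges. So no such degree is a sum of two or more others. Hence $|m'|=|m''|$, and $\ell(m')=|M|-|m'|=\ell(m'')$. This proves (4.9).

In any state, let $K(m')$ be the degree $M$ part of the dual of the Koszul complex computing $\operatorname{Tor}^{\widehat{\mathbf S}}(E(m'),\mathbb C)$. Its elements are elements of the $W_m$ that also depend antisymmetrically on further alphabets $v_1,\dots,v_n$. Its differential moves a letter from $z_i$ to $v_i$ and antisymmetrizes.

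Adjoin $v_i$ to the $i$-th alphabet in the action defined in section 4.2. Then $K(m')$ is a complex of $\Lambda_M$-modules, and the maps induced by (4.4) are $\Lambda_M$-linear.

We claim that $H^pK(m')$ has a filtration whose quotients are the $T_{m''}$, one for each final descendant of degree $M$ and level $\ell(m')+p$. This is clear in the final state. For the backward induction step, (4.4) gives a spectral sequence of $\Lambda_M$-modules
$$
E_1^{r,s}=H^s\widetilde K(m'(r))\ \Longrightarrow\ H^{r+s}K(m').
$$
The term $E_1^{r,s}$ is filtered by modules $T_{m''}$ of level $\ell(m')+r+s$. Every differential raises $r+s$ by one, so all of them vanish by (4.9). The claim follows.

In the initial state, the claim says that $\operatorname{Tor}_p$ has the same graded dimension as the space of generators of $F^{(p)}$. The resolution is therefore minimal. $\square$

## 5. Examples

### 5.1. $I=\langle x_1x_2x_3,x_2x_3x_4,\dots,x_{n-2}x_{n-1}x_n\rangle$

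The generators form a nested set of paths. The non-leaf branches are these paths and the pairs $(i,i+1)$, $2\le i\le n-1$. Let $a_i$ be the value of $\nu$ on $(i,i+1)$, and put $a_n=0$. Then
$$
a_i=\#\{r:\ n^{(i)}_r+r\le M_{i+1}\},
$$
and the basis consists of the monomials with $n^{(i)}_r\ge a_{i+1}$ for all $r$ and all $i\le n-2$.

Formula (3.4) gives $\phi_1=q^{M_1a_2}/(q)_{M_1}$, $\phi_n=1/(q)_{M_n}$ and
$$
\phi_i=\begin{bmatrix}M_{i+1}-a_{i+1}\\ a_i\end{bmatrix}\frac{q^{a_ia_{i+1}+(M_i-a_i)(M_{i+1}-a_i)}}{(q)_{M_i-a_i}},\qquad 2\le i\le n-1 .
$$
Summing the product gives (1.3). Reversing the order of the variables fixes $I$, so we also obtain a $q$-identity: the sum (1.3) is invariant under $M_i\leftrightarrow M_{n+1-i}$.

### 5.2. $I=\langle x_iw_{ij}x_j\rangle$

Take any graph, with a new variable $w_{ij}$ of degree $M_{ij}$ for each edge $i<j$. Number the variables so that $w_{ij}$ lies between $x_i$ and $x_j$. The paths $(x_i,w_{ij},x_j)$ with fixed $i$ form one tree, and these trees are nested. Hence
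$$
h_{\widehat V}(M;q)=\prod_i\frac1{(q)_{M_i}}\prod_{(i,j)}\ \sum_{a\ge0}\begin{bmatrix}M_j\\ a\end{bmatrix}\frac{q^{aM_i+(M_j-a)(M_{ij}-a)}}{(q)_{M_{ij}-a}} .
$$
The graph may have cycles, so Theorem 3.1 covers more than Corollary 3.6.

### 5.3. The Fano plane

**Theorem 5.1.** *Let $I$ be generated by the seven cubics $x^\lambda$, where $\lambda$ runs over the lines of the Fano plane. The part of $\mathbf S(\widehat V)$ of multi-degree $(1,\dots,1)$ and energy $5$ is zero in characteristic $0$ and nonzero in characteristic $2$. In particular, no set of monomials is a basis over every field.*

*Proof.* By (2.2), we must decide whether a nonzero quintic $f(z_1,\dots,z_7)$ can vanish whenever the three variables of some line are equal.

*Characteristic 2.* Label the points by the nonzero vectors $v=(v_1,v_2,v_3)\in\mathbb F_2^3$. Let $f$ be the determinant of the $7\times7$ matrix with rows $(v,\ z_vv,\ z_v^2v_1)$. If the three variables of a line are equal, the three corresponding rows add up to zero. The coefficient of $z_{111}^2z_{100}z_{010}z_{101}$ in $f$ is
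$$
\det(100,010,101)\,\det(001,110,011)=1 .
$$
So $f$ is a nonzero quintic of the required kind.

*Characteristic 0.* Suppose $f\neq0$ is such a quintic. The operator $\partial=\sum_a\partial/\partial z_a$ preserves $J_M$. Replace $f$ by $(z_1-z_2)^k\partial^kf$, with $k$ maximal such that $\partial^kf\ne0$. We may then assume $\partial f=0$.

The polynomial $f$ vanishes when the variables of a line are zero, so the support of each of its monomials meets every line. In the Fano plane, such a set contains a line.

For a line $\{a,b,c\}$, the monomials $z_a^3z_bz_c$ and $z_a^2z_b^2z_c$ are the only possible sources of $z_a^3z_b$ and $z_a^2z_b^2$ in $\partial f$. Hence they do not occur in $f$. It follows that $f=\sum_az_a^2g_a+g$, with $g_a$ and $g$ multilinear and $g_a$ free of $z_a$. The equation $\partial f=0$ becomes
$$
\partial g_a=0,\qquad 2\sum_az_ag_a+\partial g=0 . \tag{5.1}
$$

Let $c_a(S)$ be the coefficient of $z^S$ in $g_a$. By the first equation, the sum of $c_a(S)$ over the triples $S$ containing any given set of size at most 2 is zero. Inclusion–exclusion then gives $c_a(S^c)=-c_a(S)$, the complement being taken among the six points other than $a$. If $S$ is a line, then $S^c\cup\{a\}$ misses that line, so $c_a(S)=0$.

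The only remaining triples are $S=(\lambda\setminus a)\cup\{d\}$, where $\lambda,\lambda'$ are distinct lines through $a$ and $d\in\lambda'\setminus a$. The coefficients of $z_bz_d$ in $\partial g_a$, for $b\in\lambda\setminus a$, show that $c_a(S)=c(\lambda,\lambda')$ depends only on the two lines and is antisymmetric in them. The coefficient of $z^{\lambda\setminus a}$ gives $c(\lambda,\lambda')+c(\lambda,\lambda'')=0$, where $\lambda''$ is the third line through $a$. So the three lines through $a$ satisfy
$$
c(\lambda_1,\lambda_2)=c(\lambda_2,\lambda_3)=c(\lambda_3,\lambda_1)=:\gamma_a .
$$

Every set of five points is the union of a unique pair of lines. Let $e(\lambda,\lambda')$ be the coefficient of $z^{\lambda\cup\lambda'}$ in $g$, and put $E=e+2c$. For $d\notin\lambda$, the coefficient of $z^\lambda z_d$ in the second equation of (5.1) is
$$
\sum_{\lambda'\ni d}E(\lambda,\lambda')=0 . \tag{5.2}
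$$

The four points off $\lambda$ and the six other lines form a complete graph $K_4$. By (5.2), opposite edges of this graph have equal weights. Opposite edges are the two lines that meet $\lambda$ in the same point. Thus $E(\lambda,\lambda')=E(\lambda,a)$ depends only on $\lambda$ and $a=\lambda\cap\lambda'$, and $\sum_{a\in\lambda}E(\lambda,a)=0$.

Since $e$ is symmetric, $E(\lambda_k,a)-E(\lambda_{k+1},a)=4\gamma_a$ for $k \bmod 3$. Adding these three equations gives $\gamma_a=0$. So $E(\lambda,a)$ depends only on $a$, and its sum over each line vanishes. The incidence matrix of the plane is invertible, so $E=0$. Hence $f=0$, a contradiction. $\square$

### 5.4. Ideals from simplicial complexes

Let $\Sigma$ be a pure $(d-1)$-dimensional simplicial complex on $\{1,\dots,n\}$. Assume its vertices are split into classes $V_1,\dots,V_d$, with each facet meeting each class once. The barycentric subdivision of any pure complex has this form.

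**Theorem 5.2.** *Let $I$ be generated by the $x^F$ such that $F$ meets every facet of $\Sigma$. The part of $\mathbf S(\widehat V)$ of multi-degree $(1,\dots,1)$ and energy $d$ is dual to $\widetilde H_{d-1}(\Sigma;\Bbbk)$. Consequently, for every prime $p$ there is an $I$ whose affinized Hilbert series differs in characteristics $0$ and $p$.*

*Proof.* The ideal $\mathfrak a=\bigcap_F\langle z_i:i\in F\rangle$ is generated by the monomials $z^\sigma$, with $\sigma$ a facet. By (2.2), $f\in J_M$ if and only if $f(z_1+t,\dots,z_n+t)\in\mathfrak a[t]$.

The ideal $\mathfrak a$ is generated in degree $d$. So for a form $f$ of degree $d$, the condition says that $f=\sum c_\sigma z^\sigma$ and that $f$ is translation invariant.

Put $\partial_l=\sum_{i\in V_l}\partial/\partial z_i$. For $f=\sum c_\sigma z^\sigma$, the translate of $f$ is $\prod_l(1+t\partial_l)f$, and the polynomials $\partial_lf$ have no monomials in common. Hence $f$ is invariant exactly when all $\partial_lf$ vanish. This is equivalent to $\sum_l(-1)^l\partial_lf=0$, which says that $\sum c_\sigma\sigma$ is a simplicial cycle.

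For the last assertion, triangulate a disc attached to a circle by a map of degree $p$. $\square$

## 6. Concluding remarks

Degree two is the largest degree in which every squarefree monomial ideal has a field-independent affinized basis. In higher degree, Theorem 3.1 provides one for a large class, while Theorem 5.2 shows that a formula for all ideals would have to compute the top homology of arbitrary pure complexes.

We have not classified the ideals that admit a field-independent basis. Nor have we decided whether, over $\mathbb C$, the Hilbert series of every monomial ideal is a multiple sum of a type similar to (3.5).

In characteristic different from 2, a generator $x_i^2$ may be added in Theorem 3.1. This multiplies $J_M$ by $\Delta(z_i)^2$, and so raises $n^{(i)}_r$ by $2(r-1)$. Higher powers are not covered, because the division by $\Delta$ in (3.3) need not preserve the vanishing conditions.

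For graphs with cycles, the resolution of Theorem 4.1 need not be minimal. For the triangle with edges ordered $12,23,13$, the series (4.8) contains $u^3y_1y_2y_3^2$ but not $u^3y_1^2y_2y_3$, whereas the Betti numbers are symmetric. The minimal resolution for general graphs remains open.
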